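\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\QMIP}{\mathrm{QMIP}^{\mathrm{ns}}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\nm}{\mathsf{n}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Two non-signalling quantum provers capture exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-round interactive proofs with two non-signalling provers and classical messages recognise exactly $\PSPACE$. When proving this, Ito asked whether the same holds for quantum messages, where the provers may apply any bipartite non-signalling channel. We show that the quantum class equals $\EXP$, so the answer is negative unless $\PSPACE=\EXP$. Completeness and soundness errors are exponentially small, and only one of the two provers needs quantum messages. Non-signalling processes can be described as the intersection of two definite causal orders, and we give each order its own task. One forces the provers to hold a bounded function, and the other confines its Fourier spectrum to a set chosen by the verifier. Honest provers meet both constraints through an inclusion--exclusion construction with failure flags. We then show that optimising over bounded functions with a prescribed spectrum is $\EXP$-hard, with an exponentially large gap.
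\end{abstract}

\section{Introduction}

\textit{Non-signalling provers} are black boxes about which a verifier makes a single assumption: the question put to one of them has no influence on what can be observed at the other. If questions $Q_1,Q_2$ and answers $A_1,A_2$ are quantum systems, the provers may jointly apply any channel $\Lambda$ such that
\begin{equation}\label{eq:ns}
\Tr_{A_2}\circ\,\Lambda=\Lambda_1\circ\Tr_{Q_2},\qquad \Tr_{A_1}\circ\,\Lambda=\Lambda_2\circ\Tr_{Q_1}
\end{equation}
for some channels $\Lambda_1,\Lambda_2$ \cite{BGNP}. This covers every strategy available to entangled provers, and many more.

With classical messages, two such provers and one round characterise $\PSPACE$ \cite{IKM,Ito}. A single quantum prover with one round also stays within $\PSPACE$ \cite{JUW}. Ito introduced the class $\QMIP(2,2)$ that contains both models, and posed the problem of extending the $\PSPACE$ upper bound to it \cite[Section 5]{Ito}. To our knowledge, the best bounds have remained $\PSPACE\subseteq\QMIP(2,2)\subseteq\EXP$. This paper closes the gap (Theorem \ref{thm:main}):
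\begin{equation}
\QMIP(2,2)=\EXP .
\end{equation}

One ingredient of our proof comes from the analysis of causal types by Simmons and Kissinger \cite{SK}. They treat a non-signalling type as the intersection of the definite causal orders compatible with it. Dually, every context for it is an \textit{affine} combination of contexts with a definite order. To pass from signalling constraints to actual processes, they run local tests that raise a flag on failure and then cancel the unwanted terms. We use the flags to build the honest provers. The affine combinations have a parallel in the soundness proof, because nothing limits the size of their coefficients. A test with bounded outcomes can therefore be the difference of two enormous terms, each controlled by one of the two orders.

The first contribution of this paper is a game that exploits this. Given a formula describing a set $\cF$ of characters of $\F_2^d$, the game certifies the existence of a bounded function with Fourier spectrum in $\cF$ and large correlation with a given target. The verifier only measures the correlation. Both hard constraints, on the size of the function and on its spectrum, are enforced by Equation \ref{eq:ns}.

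The second contribution is that this Fourier problem is $\EXP$-hard. We first express an exponentially long computation as a bound on a family of linear forms. We then implement these forms with functions that have very tall spikes, so that a combination of them is bounded only if the spikes cancel.

\subsection{Related Work}

Non-signalling proofs for $\EXP$ were previously known with polynomially many classical provers \cite{KRR}, with exponentially long questions \cite{CMS}, or with a gap far smaller than inverse polynomial \cite{IKW}. In the other direction, Gutoski extended Ito's upper bound to two competing pairs of provers \cite{Gut13}. Holden and Kalai proved it for $O(\sqrt{\log n})$ provers with negligible errors \cite{HK}. Liu has recently shown that two-message quantum proofs with one prover capture all of $\PSPACE$ \cite{Liu}, so the two models that Ito proposed to combine have the same power.

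The affine description of non-signalling channels goes back to \cite{Gut09,CDPV}. It was developed for higher-order types in \cite{SK22,SK}, within the framework of Kissinger and Uijlen \cite{KU}. Our partial strategies are a quantum version of the sub-non-signalling strategies of Lancien and Winter \cite{LW}. Holden and Kalai convert such classical strategies into non-signalling ones, at a loss depending on the number of provers \cite{HK}.

Several other ingredients are borrowed. Turning a restriction on Fourier coefficients into a restriction on the rank of a matrix is the idea of Sherstov's pattern matrix method \cite{She}. We combine it with Valiant's determinantal representations \cite{Val} in order to choose the permitted coefficients freely. The encoding of computations uses low-degree extensions restricted to curves, as is usual for probabilistic proofs (see e.g.\ \cite{KRR}). It is made reversible by keeping the history, as in \cite{Ben}. The spiked functions are Fourier transforms of small-bias sets \cite{NN}.

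\section{Non-signalling Strategies}\label{sec:strategies}

This section fixes the model and gives a way to build strategies from inequalities. The proofs for each section are collected in the appendices.

\subsection{Games and Causal Types}

\begin{definition}\cite{Ito}
In a \textit{game}, a verifier prepares a state of $Q_1\otimes Q_2$ and a private register, and sends $Q_i$ to prover $i$. It receives $A_1\otimes A_2$ and measures everything to decide whether to accept. The \textit{value} $\val$ is the maximum acceptance probability over channels satisfying Equation \ref{eq:ns}.

A language is in $\QMIP(2,2)$ if there is a polynomial-time uniform family of quantum verifiers with $\val\geq c$ on yes-instances and $\val\leq s$ on no-instances. Here $c$ and $s$ are efficiently computable and $c-s$ is at least inverse polynomial. The two parameters of the class count provers and turns.
\end{definition}

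Write $\mathbf{P}_i=\mathbf{Q}_i\multimap\mathbf{A}_i$ for the type of channels of prover $i$. In the notation of \cite[Section 2.6]{SK}, the provers choose a state of
\begin{equation}\label{eq:types}
\mathbf{P}_1\otimes\mathbf{P}_2=(\mathbf{P}_1<\mathbf{P}_2)\cap(\mathbf{P}_1>\mathbf{P}_2).
\end{equation}
In our games, prover 1 receives a classical question $h$ and its answer $w$ is measured at once. Prover 2 maps a register $Q$ to a register $A$. Each pair $(h,w)$ then determines a completely positive map $\Lambda_{h,w}$ from $Q$ to $A$, with Choi operator $J_{h,w}=\sum_{r,r'}|r\rangle\langle r'|\otimes\Lambda_{h,w}(|r\rangle\langle r'|)$. The two sides of the intersection become the following two conditions.

\begin{definition}
A \textit{strategy} is a family of operators $J_{h,w}\geq0$ on $Q\otimes A$ such that
\begin{align}
\Tr_A J_{h,w}&=P(w|h)\,I, \label{eq:order1}\\
\textstyle\sum_w J_{h,w}&=J, \label{eq:order2}
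\end{align}
where each $P(\cdot|h)$ is a probability distribution and $J$ does not depend on $h$.
\end{definition}

Every non-signalling channel induces a strategy. Conversely, measuring $Q_1$ to obtain $h$ and then applying the instrument $\{\Lambda_{h,w}\}_w$ gives a channel satisfying Equation \ref{eq:ns}. Note that $\Tr_AJ=I$.

\subsection{Failure Flags}

It is much easier to satisfy the two orders as inequalities.

\begin{definition}
A \textit{partial strategy} is a family of operators $X_{h,w}\geq0$ such that
\begin{equation}
\Tr_AX_{h,w}\leq P(w|h)\,I,\qquad \textstyle\sum_wX_{h,w}\leq J
\end{equation}
for some numbers with $\sum_wP(w|h)\leq1$ and some $J$, independent of $h$, with $\Tr_AJ\leq I$.
\end{definition}

Following the construction behind the equivalence of graph types \cite[Section 3.1]{SK}, we let each party either succeed or raise a failure flag. The outcomes in which somebody fails are then filled in by inclusion--exclusion. What matters for us is that the resulting loss does not depend on the dimensions.

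\begin{lemma}\label{lem:flags}
For any partial strategy $\{X_{h,w}\}$ there is a strategy with $J_{h,w}\geq\frac12X_{h,w}$ for all $h,w$.
\end{lemma}

\section{Spectral Games}\label{sec:games}

\subsection{Bounded Functions with a Prescribed Spectrum}

We identify $\chi\in G=\F_2^d$ with the character $\chi(y)=(-1)^{\chi\cdot y}$, and expand a function on $G$ as $K=\sum_\chi\widehat K(\chi)\chi$. Its \textit{spectrum} is the support of $\widehat K$. Expectations are uniform unless stated otherwise.

\begin{definition}
A \textit{spectral instance} consists of sets $Z\subseteq\cF\subseteq G$, with $d\geq4$. The indicator function of $\cF$ is given by an arithmetic formula over $\F_2$. Up to a reordering of coordinates, $Z$ is the graph of a function given by a Boolean circuit. The \textit{target} is $c=|Z|^{-1/2}\sum_{\chi\in Z}\chi$, and
\begin{equation}
\opt=\max\left\{\E[cK]\;\middle|\;K:G\to[-1,1]\text{ has spectrum in }\cF\right\}.
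\end{equation}
\end{definition}

The target has $\E[c^2]=1$ and its spectrum lies in $\cF$, but it has a spike of height $|Z|^{1/2}$ at the origin. The problem is to decide whether the other characters in $\cF$ suffice to flatten it.

\subsection{One Task for Each Order}

Valiant showed that any arithmetic formula can be rewritten in polynomial time as the determinant of a matrix whose entries are variables or constants \cite{Val}. Applying this to one plus the indicator of $\cF$ gives an $\ell\times\ell$ matrix
\begin{equation}
B(\chi)=B_0+\textstyle\sum_{k=1}^d\chi_kB_k
\end{equation}
over $\F_2$ which is singular exactly when $\chi\in\cF$.

Let $W=(\F_2^\ell)^{3d}$ and $R=G\times W$. For $w=(w_1,\ldots,w_{3d})\in W$ and $r=(r_0,r_1,\ldots,r_{3d})\in R$, define
\begin{equation}
H_\chi(w,r)=(-1)^{\chi\cdot r_0+\sum_iw_i^TB(\chi)r_i}.
\end{equation}
Each row $H_\chi(w,\cdot)$ is a character of $R$, and we will use three properties of these matrices.
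\begin{itemize}
\item[(H1)] $H_\chi(w,r)=s(w,r)\,\chi(y(w,r))$ for a sign $s(w,r)$ and a point $y(w,r)\in G$, both independent of $\chi$. For each fixed $w$, the point $y(w,r)$ is uniform when $r$ is. Explicitly, $y(w,r)=r_0+\left(\sum_iw_i^TB_kr_i\right)_{k=1}^d$.
\item[(H2)] If $\chi\notin\cF$, the rows of $H_\chi$ are distinct, and hence orthogonal.
\item[(H3)] If $\chi\in\cF$, every row of $H_\chi$ occurs at least $2^{3d}$ times.
\end{itemize}
Take $Q=A=\mathbb{C}^R$. For a real function $K$ on $G$, define the vector
\begin{equation}
|K;w\rangle=\sum_{r\in R}s(w,r)\,K(y(w,r))\,|r\rangle|r\rangle .
\end{equation}
It is linear in $K$. By (H1), $\langle K;w|K';w\rangle=|R|\,\E[KK']$.

Put $p=2^{-2d}$ and $t=\log_2|R|+5$. Identify $W$ with a finite field. For a polynomial $h$ over it of degree less than $t$, let $S_h$ be the set of $w$ for which the first $2d$ bits of $h(w)$ vanish. When $h$ is uniformly random, the events $w\in S_h$ are $t$-wise independent and each has probability $p$.

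\begin{definition}\label{def:game}
In the \textit{spectral game}, the verifier sends a random $h$ to prover 1 and half of the state $|R|^{-1/2}\sum_r|r\rangle|r\rangle$ to prover 2. It receives $w\in W$ and the register $A$, and rejects unless $w\in S_h$. It then accepts if its own half together with $A$ passes the projective test for the unit vector $|c_w\rangle=|R|^{-1/2}|c;w\rangle$.
\end{definition}

Honest provers apply the diagonal Kraus operator corresponding to $|K;w\rangle$. By Equation \ref{eq:order1}, the probability of $w$ cannot depend on $r$, which prevents $K$ from having spikes. By Equation \ref{eq:order2}, one operator $J$ must dominate all the branches at once, although each $w$ is allowed for only a fraction $p$ of the questions. This is affordable for the repetitive rows in (H3), but not for the orthogonal rows in (H2).

\begin{theorem}\label{thm:game}
The verifier of the spectral game runs in time polynomial in the description of the instance, and
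\begin{equation}
\frac{\opt^2}{32t}\leq\val\leq2\opt .
\end{equation}
\end{theorem}

\section{Encoding Exponential Time}\label{sec:encoding}

Fix a language in $\EXP$ and an input of length $n$. By the usual tableau construction \cite[Chapter 20]{Pap}, the computation is described by bits $a_0,\ldots,a_T$ with $T=2^m-1$ and
\begin{equation}
a_0=0,\qquad a_i=1-a_{i'}a_{i''}\quad(1\leq i\leq T).
\end{equation}
The indices $i',i''<i$ are computable in polynomial time from $i$ and the input, and $a_T=1$ exactly on yes-instances. Here $m$ is polynomial in $n$, and by padding we may assume $m\geq2n$. The binary fields used in this paper can all be constructed in deterministic polynomial time \cite{Sho}.

\subsection{Reversible Fingerprints}

Let $q=2^{3m}$, and view each index $i$ as a point of $\{0,1\}^m\subseteq\F_q^m$. Let $e_i$ be the multilinear polynomial equal to $1$ at $i$ and to $0$ at the other Boolean points. The first $i$ steps of the computation are recorded by $P_i=\sum_{j\leq i}a_je_j$.

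For $1\leq i\leq T$ and $s\in\F_q^m$, consider the curves
\begin{equation}
\gamma_{i,s}(\tau)=(1-\tau)\,i'+\tau\,i''+\tau(\tau-1)\,s,\qquad \gamma_{*,s}(\tau)=T+\tau(\tau-1)\,s .
\end{equation}
A univariate polynomial $g$ of degree at most $2m$ can be read as a guess for $P_{i-1}\circ\gamma_{i,s}$. It determines a guess for $P_i\circ\gamma_{i,s}$, namely
\begin{equation}
g^+=g+\left(1-g(0)g(1)\right)\,e_i\circ\gamma_{i,s}.
\end{equation}
This update is reversible, so the new guess is right exactly when the old one is.

Introduce real variables $\alpha$ and $z(i,\xi,v)$ for $1\leq i\leq T$, $\xi\in\F_q^m$ and $v\in\F_q$. We abbreviate $z(0,\xi,v)=\alpha\,[v=0]$. The intended value of $z(i,\xi,v)$ is $[P_i(\xi)=v]$. With $\tau$ ranging over $\F_q\setminus\{0,1\}$, define the linear forms
\begin{align}
\mathrm{Step}(i,s,g)&=\sum_\tau\left(z(i,\gamma_{i,s}(\tau),g^+(\tau))-z(i-1,\gamma_{i,s}(\tau),g(\tau))\right),\\
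\mathrm{End}(s,g)&=\sum_\tau z(T,\gamma_{*,s}(\tau),g(\tau))\qquad\text{for }g(0)=0 .
\end{align}

We collect these into one linear map $M$. Its rows are indexed by strings $x=(b_1,b_2,a)\in\F_2^\mu$, where $b_1,b_2$ are bits. If $b_1=1$, row $x$ is the variable $\alpha$. Otherwise it is $(-1)^{b_2}$ times the form encoded by $a$, or zero if $a$ encodes no form. We let the all-zero string encode no form. Writing $z$ for the vector of all variables, we get
\begin{equation}
(Mz)(0)=0,\qquad \E[Mz]=\alpha/2 .
\end{equation}
After adding unused variables, the variables are indexed by the set $\Omega$ of all bit strings of some polynomial length. Listing the terms of each form gives
\begin{equation}
(Mz)(x)=\sum_{\omega\in\Omega}\sum_{j\in\mathcal J}\sigma(x,\omega,j)\,z(\omega),
\end{equation}
where $\mathcal J=\F_q\times\{0,1\}$ and $\sigma(x,\omega,j)\in\{0,\pm1\}$ is computable in polynomial time.

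\begin{lemma}\label{lem:forms}
On a yes-instance, there is $z\in\{0,1\}^\Omega$ with $\|Mz\|_\infty\leq2m$ and $\E[Mz]=\frac12$. On a no-instance, every $z\in\mathbb{R}^\Omega$ satisfies $|\E[Mz]|\leq2^{-m}\|Mz\|_\infty$.
\end{lemma}

\subsection{Linear Constraints from Cancelling Spikes}

A spectral instance can only permit or forbid individual characters, so we still need a way to make different Fourier coefficients agree. We begin by giving each occurrence of a variable its own copy.

Identify the triples $(u,x,j)\in\F_2^\mu\times\F_2^\mu\times\mathcal J$ with the residues $l$ modulo $N=2^{2\mu}|\mathcal J|$. The set of \textit{copies} is $V=\Omega\times\mathbb{Z}_{2N}$, and a vector $z$ lifts to $\bar z(\omega,i)=(-1)^iz(\omega)$. Call $\{(\omega,2l),(\omega,2l+1)\}$ an \textit{even pair} and $\{(\omega,2l-1),(\omega,2l)\}$ an \textit{odd pair}. The lifts are precisely the vectors that sum to zero on every pair.

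Each copy $v$ receives three \textit{names}.
\begin{itemize}
\item For $v=(\omega,2l+b)$ with $l=(u,x,j)$ and $b\in\{0,1\}$, the name $\nm_1(v)$ is $u$ if $\sigma(x,\omega,j)(-1)^{u\cdot x}=(-1)^b$. Otherwise it is $0$.
\item The name $\nm_3(v)$ is the bit $1$ followed by the index of the odd pair containing $v$.
\item Fix a polynomial-size Boolean circuit which takes the index of an even pair and computes $\nm_1$ and $\nm_3$ for both its members. The name $\nm_2(v)$ is the bit $1$ followed by the values of all wires of this circuit, inputs included, on the even pair containing $v$.
\end{itemize}
Thus $\nm_2$ and $\nm_3$ are never zero, their fibres are the even and odd pairs respectively, and together they determine $v$. The wire values are included so that a formula can recognise valid names.

\begin{lemma}\label{lem:lift}
For all $z\in\mathbb{R}^\Omega$ and $x\in\F_2^\mu$, we have $\sum_{v\in V}\bar z(v)(-1)^{x\cdot\nm_1(v)}=2^\mu(Mz)(x)$.
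\end{lemma}

Next we hide the names inside characters. Choose an even $\nu$ of polynomial size, at least the length of every name, such that
\begin{equation}\label{eq:beta}
\beta:=2^{\nu/2}\geq2^{m+\mu+2}|V|^2 ,
\end{equation}
and put $\varepsilon=2^{-\nu}=\beta^{-2}$. Pad the names with trailing zeros and regard them as elements of $\F_{2^\nu}\cong\F_2^\nu$.

Let $U=\F_{2^\nu}^3$, regarded as $\F_2^{3\nu}$. The \textit{name} of a character $(\rho,\rho',\rho'')\in U$ is $\rho''+\rho\rho'$. Let $X_a$ be the set of the $\varepsilon^{-2}$ characters with name $a$, and let $\phi_a=\E_{\chi\in X_a}\,\chi$. For $y\in U$, write $y^\circ$ for its third component and $x(y)\in\F_2^\mu$ for the first $\mu$ bits of $y^\circ$. Finally, define a set of characters of $U^2$ and their normalised sum:
\begin{equation}
Y=\left\{\left((\rho,\rho^5,\rho^6),(\rho^7,\rho^{11},\rho^{18})\right)\;\middle|\;\rho\in\F_{2^\nu}\right\},\qquad\psi=\beta^{-1}\sum_{\theta\in Y}\theta .
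\end{equation}
Both components of each element of $Y$ have name $0$. The functions $\phi_a$ and $\psi$ each consist of one spike above a much lower background.

\begin{lemma}\label{lem:spikes}
There is a function $b:U\to\{0,\pm1\}$, vanishing exactly where $y^\circ=0$, such that
\begin{equation}\label{eq:profile}
\phi_a(y)=[y=0]+\varepsilon\,(-1)^{a\cdot y^\circ}b(y).
\end{equation}
For every $F:U\to\mathbb{R}$,
\begin{equation}\label{eq:class}
\varepsilon\sum_{\chi\in X_a}\widehat F(\chi)=\varepsilon^2F(0)+\E_y\left[F(y)\,b(y)\,(-1)^{a\cdot y^\circ}\right],
\end{equation}
which has modulus at most $2\|F\|_\infty$. Moreover $\psi(0)=\beta$, $|\psi|\leq10$ elsewhere, and $\E[\psi^2]=1$.
\end{lemma}

Our instance lives on $G=U^3$. Each copy $v$ has a \textit{cloud} of characters $C_v=X_{\nm_1(v)}\times X_{\nm_2(v)}\times X_{\nm_3(v)}$, and we set
\begin{equation}\label{eq:instance}
\cF=(U\times Y)\cup\bigcup_{v\in V}C_v,\qquad Z=X_0\times Y .
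\end{equation}
The sets in this union are pairwise disjoint.

To see how this works, think of the sum of the coefficients in $C_v$ as the value of the copy $v$. The part of $K$ with spectrum in $U\times Y$ carries a bounded function $f$, but has a spike of height $\beta$ along the first of the three axes of $U^3$. The clouds can cancel it only if their values reproduce $f$ as in Lemma \ref{lem:lift}. They have spikes of their own along the other two axes, which cancel only if every pair sums to nearly zero. Together these force $f$ to be close to some $Mz$.

\begin{proposition}\label{prop:hard}
Equation \ref{eq:instance} defines a spectral instance that can be computed in polynomial time. It has $\opt\geq1/(42m)$ on yes-instances and $\opt\leq2^{2-m}$ on no-instances.
\end{proposition}

\subsection{Characterising the Class}

Combining Proposition \ref{prop:hard} with Theorem \ref{thm:game} gives a game whose value is at least inverse polynomial on yes-instances and exponentially small on no-instances. It suffices to play many copies and accept if any one accepts, so no parallel repetition theorem is needed.

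\begin{theorem}\label{thm:main}
$\QMIP(2,2)=\EXP$. Every language in $\EXP$ has such a proof system with completeness at least $1-2^{-n}$ and soundness error at most $2^{-n}$, in which all messages to and from the first prover are classical.
\end{theorem}

\begin{remark}
As in the definition of the class, the honest provers use a general non-signalling channel. We do not claim that they can be implemented with shared entanglement alone.
\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection{Soundness as a Combination of Orders}

By linear programming duality, there is a function $\varphi$ with $\E|\varphi|=\opt$ whose Fourier coefficients agree with those of $c$ on $\cF$. This splits the target as $c=\varphi+(c-\varphi)$. The first term contributes little because Equation \ref{eq:order1} makes $K$ bounded. The second contributes little because its spectrum avoids $\cF$, and Equation \ref{eq:order2} suppresses all such coefficients.

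This split mirrors the dual of Equation \ref{eq:types}, which writes a context as an affine combination of two definite orders. Since $\E[\varphi^2]\geq\E[c^2]=1$, we have $\|\varphi\|_\infty\geq1/\opt$, which is exponentially large on no-instances. In Ito's classical argument, by contrast, the dual variables can be truncated to $[0,1]$ \cite[Section 4]{Ito}.

\subsection{Parallel Algorithms}

Ito's upper bound comes from a fast parallel algorithm for explicitly given classical games. A quantum game is given explicitly by the matrix $C$ for which a channel with Choi operator $J$ is accepted with probability $\Tr(CJ)$. Our result rules out an analogous algorithm, even for a constant gap.

\begin{corollary}\label{cor:space}
Unless $\PSPACE=\EXP$, no algorithm using polylogarithmic space distinguishes explicitly given quantum games with $\val\geq\frac23$ from those with $\val\leq\frac13$.
\end{corollary}

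\section{Conclusion}

Giving quantum messages to one of two non-signalling provers raises their one-round power from $\PSPACE$ to $\EXP$ (Theorem \ref{thm:main}). The proof treats the two causal orders in Equation \ref{eq:types} as separate constraints on a single function (Theorem \ref{thm:game}). Failure flags show that the honest provers can satisfy both at a constant loss (Lemma \ref{lem:flags}), and the two constraints together encode any exponential-time computation (Proposition \ref{prop:hard}).

The construction leaves some questions open:
\begin{itemize}
\item Can the honest provers be restricted to local operations and shared entanglement, while keeping soundness against all non-signalling channels?
\item Our second prover has both a quantum question and a quantum answer. What is the power of the model when all questions, or all answers, are classical?
\item Lemma \ref{lem:flags} makes the honest provers fail with positive probability in each copy. We do not know whether perfect completeness is possible.
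\end{itemize}

\appendix

\section{Proofs from Section \ref{sec:strategies}}

\begin{lemma}[Restatement of Lemma \ref{lem:flags}]
For any partial strategy $\{X_{h,w}\}$ there is a strategy with $J_{h,w}\geq\frac12X_{h,w}$.
\end{lemma}

\begin{proof}
Fix a density operator $\varrho$ on $A$, which prover 2 outputs on failure, and an extra answer $\bot$ for prover 1. Write $x_{h,w}=\Tr_AX_{h,w}$ and $P_h=\sum_wP(w|h)$. Define
\begin{align*}
2J_{h,w}&=X_{h,w}+\left(P(w|h)I-x_{h,w}\right)\otimes\varrho,\\
2J_{h,\bot}&=\Big(J-\sum_wX_{h,w}\Big)+\Big((2-P_h)I-\Tr_AJ+\sum_wx_{h,w}\Big)\otimes\varrho .
\end{align*}
The four summands correspond to the four sets of parties that may fail. Each is positive semidefinite by the definition of a partial strategy.

The partial traces of the two lines are $P(w|h)I$ and $(2-P_h)I$, which gives Equation \ref{eq:order1}. Summing over all answers gives $J+(2I-\Tr_AJ)\otimes\varrho$, which is independent of $h$ and gives Equation \ref{eq:order2}. Merging $\bot$ with any fixed ordinary answer preserves both equations and the required inequality.
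\end{proof}

\section{Proofs from Section \ref{sec:games}}

We use the following estimate, which combines Lemmas 3.4 and 5.8 of \cite{Tro}. Suppose $Y_i$ are independent random $k\times k$ matrices with $0\leq Y_i\leq I$ and $\sum_i\E Y_i\leq I$. Then
\begin{equation}\label{eq:tropp}
\E\Tr\exp\Big(\sum_iY_i\Big)\leq k\,e^{e-1}\leq6k .
\end{equation}

\begin{theorem}[Restatement of Theorem \ref{thm:game}]
The verifier of the spectral game runs in polynomial time, and $\opt^2/(32t)\leq\val\leq2\opt$.
\end{theorem}

\begin{proof}
A strategy is accepted with probability
\begin{equation}\label{eq:acc}
\delta=\frac1{|R|}\,\E_h\sum_{w\in S_h}\langle c_w|J_{h,w}|c_w\rangle .
\end{equation}

\textbf{Efficiency.} Since $Z$ is the graph of an efficiently computable function, we can prepare
\[
|Z|^{-1/2}\sum_{\chi\in Z}|\chi\rangle\,|B(\chi)^Tw_1\rangle\cdots|B(\chi)^Tw_{3d}\rangle
\]
using Hadamard gates and reversible classical gates. Applying a Hadamard gate to every qubit and then copying in the computational basis produces $|c_w\rangle$. The verifier performs its test by running this circuit backwards and checking for the all-zero state.

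\textbf{Upper bound.} Fix a strategy. Put $\bar J_w=\E_h\left[[w\in S_h]\,J_{h,w}\right]$. Equation \ref{eq:order1} gives $\Tr_A\bar J_w=\pi(w)I$ for numbers $\pi(w)\geq0$ with $\sum_w\pi(w)\leq1$. Equation \ref{eq:order2} gives $J_{h,w}\leq J$, and hence $\bar J_w\leq pJ$.

Let $S(w,r)=|R|^{-1/2}\langle r,r|\bar J_w|c_w\rangle$. We have $\langle r,r|\bar J_w|r,r\rangle\leq\pi(w)$ and $\langle c_w|\bar J_w|c_w\rangle\leq\Tr\bar J_w=\pi(w)|R|$. So $|S(w,r)|\leq\pi(w)$ by Cauchy--Schwarz. It follows that
\[
K(y)=\operatorname{Re}\sum_w\E_r\left[s(w,r)S(w,r)\;\middle|\;y(w,r)=y\right]
\]
satisfies $\|K\|_\infty\leq1$. By (H1), its Fourier coefficients are
\[
\widehat K(\chi)=\operatorname{Re}\sum_w\E_r\left[H_\chi(w,r)S(w,r)\right]=|R|^{-3/2}\operatorname{Re}\sum_w\langle\chi;w|\bar J_w|c_w\rangle .
\]
Summing over $\chi\in Z$ and comparing with Equation \ref{eq:acc} gives $\E[cK]=\delta$.

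Now let $\chi\notin\cF$. By (H2), the vectors $|\chi;w\rangle$ are orthogonal as $w$ varies, each with squared norm $|R|$. Since $\Tr J=|R|$, Cauchy--Schwarz gives
\[
\widehat K(\chi)^2\leq\frac{\sum_w\langle\chi;w|\bar J_w|\chi;w\rangle}{|R|^2}\cdot\frac{\sum_w\langle c_w|\bar J_w|c_w\rangle}{|R|}\leq\frac{p\,|R|\Tr J}{|R|^2}\cdot\delta\leq p .
\]
Deleting all coefficients outside $\cF$ therefore changes each value of $K$ by at most $2^d\sqrt p=1$. It leaves $\E[cK]$ unchanged because $Z\subseteq\cF$. Half of the resulting function is feasible, so $\delta\leq2\opt$.

\textbf{Lower bound.} Let $K$ attain $\opt$. Write $\Pi_w=|K;w\rangle\langle K;w|$ and $\Pi_{\chi,w}=|\chi;w\rangle\langle\chi;w|$. Each of these has partial trace over $A$ at most $I$. The same is then true of
\[
J=\tfrac12\,\E_w\Pi_w+\tfrac12\,\E_{\chi\in\cF}\E_w\Pi_{\chi,w}.
\]
Put $D=p|W|$, and note that $D\geq2^d\geq16$. We have $|K;w\rangle=\sum_{\chi\in\cF}\widehat K(\chi)|\chi;w\rangle$ and $\sum_\chi\widehat K(\chi)^2\leq1$. Cauchy--Schwarz followed by (H3) gives
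\[
\Pi_w\leq\sum_{\chi\in\cF}\Pi_{\chi,w}\leq|W|\,2^{-3d}\sum_{\chi\in\cF}\E_{w'}\Pi_{\chi,w'}\leq2DJ .
\]
Also $\sum_wp\,\Pi_w\leq2DJ$ by the definition of $J$.

The support of $J$ lies in the span of the vectors $|r\rangle|r\rangle$, so it has dimension at most $|R|$. On this support, define
\[
\Sigma_h=\sum_{w\in S_h}\frac{J^{-1/2}\,\Pi_w\,J^{-1/2}}{2D}.
\]
If the events $w\in S_h$ were fully independent, Equation \ref{eq:tropp} would give $\E\Tr\Sigma_h^t\leq t!\,\E\Tr e^{\Sigma_h}\leq6|R|\,t!$. The quantity $\Tr\Sigma_h^t$ is a polynomial of degree at most $t$ in the indicators of these events. Its expectation is therefore the same under $t$-wise independence. Hence
\[
\Pr\left[\|\Sigma_h\|>2t\right]\leq\frac{6|R|\,t!}{(2t)^t}\leq6|R|\,2^{-t}\leq\tfrac14 .
\]
By Chebyshev's inequality, $|S_h|$ lies outside $[D/2,3D/2]$ with probability at most $4/D\leq\frac14$. Call $h$ \textit{good} if neither of these events occurs. At least half of the questions are good.

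For good $h$ and $w\in S_h$, set $X_{h,w}=\Pi_w/(4tD)$ and $P(w|h)=1/(4tD)$. Set both to zero in all other cases. Then $\Tr_AX_{h,w}\leq P(w|h)I$ and $\sum_wP(w|h)\leq1$. Also $\sum_wX_{h,w}\leq J$, since $\|\Sigma_h\|\leq2t$ for good $h$. So this is a partial strategy, and Lemma \ref{lem:flags} completes it to a strategy.

Finally, $\langle c_w|\Pi_w|c_w\rangle=|R|\opt^2$ for every $w$. Equation \ref{eq:acc} gives
\[
\delta\geq\frac12\cdot\frac D2\cdot\frac12\cdot\frac{\opt^2}{4tD}=\frac{\opt^2}{32t}. \qedhere
\]
\end{proof}

\section{Proofs from Section \ref{sec:encoding}}

\begin{lemma}[Restatement of Lemma \ref{lem:forms}]
On a yes-instance, some $z\in\{0,1\}^\Omega$ has $\|Mz\|_\infty\leq2m$ and $\E[Mz]=\frac12$. On a no-instance, $|\E[Mz]|\leq2^{-m}\|Mz\|_\infty$ for every real $z$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_{i,s}$. Since $P_{i-1}(\gamma(0))=a_{i'}$ and $P_{i-1}(\gamma(1))=a_{i''}$, we have $(P_{i-1}\circ\gamma)^+=P_i\circ\gamma$. Since $e_i$ vanishes at $i'$ and $i''$, the polynomials $g$ and $g^+$ agree at $0$ and $1$. So $g$ can be recovered from $g^+$. It follows that $g=P_{i-1}\circ\gamma$ if and only if $g^+=P_i\circ\gamma$. All these polynomials have degree at most $2m$.

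On a yes-instance, take $\alpha=1$ and $z(i,\xi,v)=[P_i(\xi)=v]$. This agrees with our abbreviation at $i=0$ because $P_0=0$. The form $\mathrm{Step}(i,s,g)$ is now the difference of two counts of agreements between polynomials. If $g=P_{i-1}\circ\gamma$, both counts are $q-2$. Otherwise both lie in $[0,2m]$. In $\mathrm{End}(s,g)$ we have $g(0)=0\neq a_T$, so $g\neq P_T\circ\gamma_{*,s}$ and there are at most $2m$ agreements. Thus $\|Mz\|_\infty\leq2m$.

On a no-instance, let $z$ be arbitrary and put $E_i=\E_\xi\,z(i,\xi,P_i(\xi))$, so that $E_0=\alpha$. For $\tau\notin\{0,1\}$ and uniform $s$, the points $\gamma_{i,s}(\tau)$ and $\gamma_{*,s}(\tau)$ are uniform. Therefore
\begin{align*}
\E_s\,\mathrm{Step}(i,s,P_{i-1}\circ\gamma_{i,s})&=(q-2)(E_i-E_{i-1}),\\
\E_s\,\mathrm{End}(s,P_T\circ\gamma_{*,s})&=(q-2)E_T .
\end{align*}
The forms in the second line exist because $a_T=0$. Telescoping gives
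\[
|\alpha|\leq\frac{T+1}{q-2}\,\|Mz\|_\infty\leq2^{-m}\|Mz\|_\infty ,
\]
and $\E[Mz]=\alpha/2$.
\end{proof}

\begin{lemma}[Restatement of Lemma \ref{lem:lift}]
$\sum_v\bar z(v)(-1)^{x\cdot\nm_1(v)}=2^\mu(Mz)(x)$.
\end{lemma}

\begin{proof}
As $\sum_v\bar z(v)=0$, we may subtract $1$ from each sign, which removes all copies with $\nm_1(v)=0$. Consider $\omega$ and $l=(u,x',j)$ with $u\neq0$. If $\sigma(x',\omega,j)=0$, neither member of this even pair remains. Otherwise exactly one remains, with name $u$ and value $\sigma(x',\omega,j)(-1)^{u\cdot x'}z(\omega)$. The sum is therefore
\[
\sum_{u,x'}(Mz)(x')\,(-1)^{u\cdot x'}\left((-1)^{u\cdot x}-1\right)=2^\mu\left((Mz)(x)-(Mz)(0)\right),
\]
and $(Mz)(0)=0$.
\end{proof}

\begin{lemma}[Restatement of Lemma \ref{lem:spikes}]
Equations \ref{eq:profile} and \ref{eq:class} hold for some $b:U\to\{0,\pm1\}$ vanishing exactly where $y^\circ=0$. Moreover $\psi(0)=\beta$, $|\psi|\leq10$ elsewhere, and $\E[\psi^2]=1$.
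\end{lemma}

\begin{proof}
For $y=(y',y'',y^\circ)$,
\[
\phi_a(y)=(-1)^{a\cdot y^\circ}\,\E_{\rho,\rho'}(-1)^{y'\cdot\rho+y''\cdot\rho'+y^\circ\cdot(\rho\rho')}.
\]
If $y^\circ=0$, the average is $[y=0]$. Otherwise the bilinear form $y^\circ\cdot(\rho\rho')$ is non-degenerate. Averaging over $\rho$ then leaves exactly one value of $\rho'$, so the average is $\pm\varepsilon$, with a sign independent of $a$. This proves Equation \ref{eq:profile}. Equation \ref{eq:class} follows from $\sum_{\chi\in X_a}\widehat F(\chi)=\varepsilon^{-2}\,\E[F\phi_a]$ and $|U|=\varepsilon^{-3}$.

Since $|Y|=\beta^2$, we have $\psi(0)=\beta$ and $\E[\psi^2]=1$. Let $\mathrm{tr}$ be the field trace to $\F_2$. Every linear functional on $\F_{2^\nu}$ has the form $\rho\mapsto\mathrm{tr}(\lambda\rho)$, and $\mathrm{tr}(\lambda\rho^{2k})=\mathrm{tr}(\lambda^{1/2}\rho^k)$. The exponents $1,5,6,7,11,18$ have the distinct odd parts $1,5,3,7,11,9$. So at any non-zero point, $\beta\psi$ equals $\sum_\rho(-1)^{\mathrm{tr}\,g(\rho)}$ for a non-zero polynomial $g$ of odd degree at most $11$. Weil's bound \cite[Theorem 5.38]{LN} says that such a sum has modulus at most $(\deg g-1)2^{\nu/2}\leq10\beta$.
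\end{proof}

\begin{proposition}[Restatement of Proposition \ref{prop:hard}]
Equation \ref{eq:instance} defines a spectral instance computable in polynomial time, with $\opt\geq1/(42m)$ on yes-instances and $\opt\leq2^{2-m}$ on no-instances.
\end{proposition}

\begin{proof}
\textbf{Description.} Each bit of the name of a character is a quadratic polynomial in the bits of that character. A triple of names belongs to some copy exactly when two conditions hold:
\begin{itemize}
\item the second name is a correctly padded list of wire values that is consistent at every gate;
\item the first and third names are the padded outputs it lists for one of the two members of the pair.
\end{itemize}
These conditions have a formula of polynomial size. So does membership of $Y$, since each bit of $\rho^5,\rho^6,\rho^7,\rho^{11},\rho^{18}$ has degree at most three in the bits of $\rho$. All of these formulae can be written down in polynomial time. The set $Z$ is the graph of an efficiently computable function of three field elements.

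Put $\lambda=\beta/(\varepsilon2^\mu)$. Given $K:U^3\to\mathbb{R}$, let
\[
F(y_1)=\E_{y_2,y_3}\left[K(y_1,y_2,y_3)\,\psi(y_2,y_3)\right].
\]
Then $\|F\|_\infty\leq\|K\|_\infty$ and $\widehat F(\chi)=\beta^{-1}\sum_{\theta\in Y}\widehat K(\chi,\theta)$. Since $|Z|^{1/2}=\beta/\varepsilon$,
\begin{equation}\label{eq:objective}
\E[cK]=\varepsilon\sum_{\chi\in X_0}\widehat F(\chi).
\end{equation}

\textbf{Yes-instances.} Take $z$ from Lemma \ref{lem:forms}, let $f=Mz$, and define
\[
K(y_1,y_2,y_3)=b(y_1)f(x(y_1))\,\psi(y_2,y_3)-\lambda\sum_{v\in V}\bar z(v)\prod_{k=1}^3\phi_{\nm_k(v)}(y_k).
\]
Its spectrum lies in $\cF$.

Suppose first that $y_2=y_3=0$. The first term is $\beta\,b(y_1)f(x(y_1))$. By Equation \ref{eq:profile}, Lemma \ref{lem:lift} and $\sum_v\bar z(v)=0$, the subtracted term is $\lambda\varepsilon2^\mu\,b(y_1)f(x(y_1))$. These are equal, so $K=0$.

Otherwise the first term has modulus at most $20m$. If only $y_2$ is non-zero, the sum over $v$ cancels on even pairs. If only $y_3$ is non-zero, it cancels on odd pairs. If at least two of $y_1,y_2,y_3$ are non-zero, the subtracted term has modulus at most $\lambda\varepsilon^2|V|=|V|/(\beta2^\mu)\leq1$. Hence $\|K\|_\infty\leq21m$.

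The clouds are disjoint from $U\times Y$, so $F(y)=b(y)f(x(y))$. We have $b^2=1$ except where $y^\circ=0$, and there $f(x(y))=f(0)=0$. Equations \ref{eq:objective} and \ref{eq:class} now give $\E[cK]=\E[f]=\frac12$. Dividing $K$ by $21m$ proves the claim.

\textbf{No-instances.} Let $\|K\|_\infty\leq1$, with spectrum in $\cF$. Define $f:\F_2^\mu\to\mathbb{R}$ by its Fourier coefficients
\[
\widehat f(u)=\varepsilon\sum_{\chi\in X_u}\widehat F(\chi)\qquad(u\in\F_2^\mu).
\]
Equation \ref{eq:objective} says that $\E[cK]=\E[f]$. By Equation \ref{eq:class} and Fourier inversion,
\[
f(x)=2^\mu\varepsilon^2F(0)\,[x=0]+\E_y\left[F(y)b(y)\;\middle|\;x(y)=x\right],
\]
so $\|f\|_\infty\leq2$.

Define the value of a copy to be $\zeta(v)=-\lambda^{-1}\sum_{\chi\in C_v}\widehat K(\chi)$, and put $\eta=2/(\varepsilon\lambda)=2^{\mu+1}/\beta$. We apply the bound following Equation \ref{eq:class} to the restriction of $K$ to each axis. It says that the sum of $\widehat K(\chi)$ over all $\chi$ whose $k$th component has a given name has modulus at most $2/\varepsilon$.

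For $k=2,3$ and a non-zero name, the set $U\times Y$ contributes nothing. This gives
\begin{equation}\label{eq:pairs}
|\zeta(v)+\zeta(v')|\leq\eta\qquad\text{for every even or odd pair }\{v,v'\}.
\end{equation}
For $k=1$ and a name $u\in\F_2^\mu$, the set $U\times Y$ contributes $(\beta/\varepsilon)\widehat f(u)=\lambda2^\mu\widehat f(u)$. This gives
\begin{equation}\label{eq:output}
\Big|\,2^\mu\widehat f(u)-\sum_{v:\,\nm_1(v)=u}\zeta(v)\Big|\leq\eta .
\end{equation}

Set $z(\omega)=\zeta(\omega,0)$. Following the pairs around $\mathbb{Z}_{2N}$, Equation \ref{eq:pairs} gives $|\zeta(v)-\bar z(v)|\leq|V|\eta$ for all $v$. Multiply the difference in Equation \ref{eq:output} by $(-1)^{u\cdot x}$, sum over $u$, and apply Lemma \ref{lem:lift}. The result is
\[
2^\mu\,|f(x)-(Mz)(x)|\leq2^\mu\eta+|V|^2\eta .
\]
By Equation \ref{eq:beta}, $\|f-Mz\|_\infty\leq2|V|^2\eta\leq2^{-m}$. In particular $\|Mz\|_\infty\leq3$, so Lemma \ref{lem:forms} gives
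\[
\E[cK]=\E[f]\leq3\cdot2^{-m}+2^{-m}=2^{2-m}. \qedhere
\]
\end{proof}

\begin{theorem}[Restatement of Theorem \ref{thm:main}]
$\QMIP(2,2)=\EXP$. Both errors can be made at most $2^{-n}$, with classical messages to and from the first prover.
\end{theorem}

\begin{proof}
The upper bound is standard. The acceptance probability is a linear function of the Choi operator of the provers' channel, and its coefficients can be approximated in exponential time. The admissible Choi operators are the positive semidefinite points of an explicit affine space of exponential dimension. Within that space they contain a ball around the completely depolarising channel, and lie inside another, with radii between inverse exponential and exponential. The ellipsoid method \cite{GLS} therefore approximates the value to inverse polynomial accuracy in exponential time.

For the lower bound, Proposition \ref{prop:hard} and Theorem \ref{thm:game} give an efficient game. Its value is at least $\delta_0=1/(32t(42m)^2)$ on yes-instances and at most $2^{3-m}$ on no-instances. Play $k=n/\delta_0$ independent copies in parallel with the same two provers, and accept if at least one copy accepts. Note that $k$ is polynomial in $m$.

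A tensor product of non-signalling channels is non-signalling. So the value on yes-instances is at least $1-(1-\delta_0)^k\geq1-2^{-n}$.

On a no-instance, take any non-signalling channel for the repeated game and fix one copy. In every other copy, the first question is a random string and the second is an independent maximally mixed state. Preparing these locally and discarding the corresponding answers gives a non-signalling channel for the fixed copy. That copy thus accepts with probability at most $2^{3-m}$. By the union bound the value is at most $k\,2^{3-m}$. This is at most $2^{-n}$ for all large $n$, because $m\geq2n$. The verifier decides the finitely many remaining inputs by itself.
\end{proof}

\section{Proofs from Section \ref{sec:discussion}}

\begin{corollary}[Restatement of Corollary \ref{cor:space}]
Unless $\PSPACE=\EXP$, no polylogarithmic-space algorithm distinguishes explicit quantum games with $\val\geq\frac23$ from those with $\val\leq\frac13$.
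\end{corollary}

\begin{proof}
The verifier of Theorem \ref{thm:main} uses only Hadamard gates and reversible classical gates. Its matrix $C$ has exponential size, and each entry is a dyadic rational that can be computed in polynomial space by summing over computation paths. Run the supposed algorithm on $C$, recomputing entries whenever they are needed. This decides an arbitrary language of $\EXP$ in polynomial space.
\end{proof}

\end{document}
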